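\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\on}{\operatorname{on}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title[Tree-child networks from few gene trees]{Recovering Tree-Child Networks from Logarithmically Many Gene Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the multispecies coalescent, a species tree on $n$ taxa can be recovered from the gene trees of $O(\log n)$ loci. For phylogenetic networks, provably consistent methods have been developed for networks of low level, and it has been open whether networks of unbounded level can be recovered efficiently from few loci. We show that they can, provided the gene trees come with branch lengths. Under a molecular clock, every tree-child network is recovered from $O(\log n)$ loci, up to an unavoidable ambiguity at triangles. Without a clock, and with population sizes varying arbitrarily below a fixed bound, every normal network is recovered from $O(\log n)$ loci. The constants depend only on bounds for the edge lengths, coalescence rates and inheritance probabilities, and the dependence on $n$ is optimal. Both algorithms run in polynomial time, tolerate errors in the branch lengths, and need no genericity assumption.
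\end{abstract}

\maketitle

\section{Introduction}

Different loci in the genomes of a set of species often have different genealogies. The multispecies coalescent describes this variation when the history of the species is a tree, and the amount of data needed to recover that tree is well understood. If gene trees are known together with their branch lengths, then clustering the taxa by their earliest observed coalescence gives a consistent method~\cite{liu10,mos10}, and the number of loci it needs is logarithmic in the number of taxa~\cite{mos10}. There are also bounds for gene tree topologies~\cite{she18} and for short sequences~\cite{das15,mos17}.

When species hybridise or exchange genes, the tree is replaced by a phylogenetic network and the model by the network multispecies coalescent~\cite{yu12}. Much less is known here. A recent survey~\cite{sol26} singles out identifiability and scalability as the two main obstacles, and observes that most of what is known concerns level-$1$ networks, in which no two cycles overlap. This leaves a basic problem. Is there a large class of networks, of unbounded level, that can be recovered in polynomial time from a small number of loci? In this paper we answer this question for gene trees with branch lengths. The class is that of tree-child networks, and the number of loci is logarithmic, just as it is for trees.

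Most earlier work uses the frequencies of gene tree quartets. These identify the main features of level-$1$ networks~\cite{ban19,sol16}, and lead to the consistent method NANUQ~\cite{all19}. Quintets are studied in~\cite{cum26}. Beyond level-$1$, Holtgrefe \textit{et al.}~\cite{hol25} lay the foundations of a consistent method for galled, outer-labelled planar, level-$2$ networks. Allman \textit{et al.}~\cite{all25} prove that galled tree-child networks of any level are identifiable if they have no small cycles. For sequence data, there are identifiability results for equidistant level-$1$ networks under the coalescent~\cite{all22}, and for level-$1$ and certain level-$2$ networks without it~\cite{bri26,eng25}. Closer to our setting, Zhu and Degnan~\cite{zhu17} showed that the coalescent can separate networks that display the same trees, and Yu and Nakhleh~\cite{yu15} proposed a heuristic search based on the smallest distances seen in gene trees. As far as we know, no bound on the number of loci has been proved for a comparable class of networks of unbounded level. The quartet results need only gene tree topologies, and so assume less about the data than we do. We do not settle the problem for that kind of data.

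Our approach comes from work on exact distances. Bordewich, Huber, Moulton, and Semple~\cite{bor18}, building on~\cite{bor16a,bor16b}, recover a normal network from shortest inter-taxa distances. They show that a closest pair of taxa is a cherry or a reticulated cherry, remove that structure from both the network and the data, and repeat. We carry out the same scheme on the distributions of pairwise coalescence times. The work lies in making each step depend on only a few observed distributions, so that errors do not build up, and in finding the shortcuts that shortest distances cannot detect.

\section{Main Results}

Let $X$ be a set of $n\ge 2$ taxa. By a {\em phylogenetic network} on $X$ we mean an acyclic directed graph $\cN$ without parallel edges, with one {\em root} having no parent and two children, and with the elements of $X$ as its {\em leaves}, each having one parent. Every other vertex is a {\em tree vertex}, with one parent and two children, or a {\em reticulation}, with two parents and one child. We give the root an incoming edge of infinite length and count it as a tree vertex. An edge is a {\em reticulation edge} if its head is a reticulation and a {\em tree edge} otherwise. A {\em tree path} is a directed path of tree edges. Each vertex is regarded as its own ancestor and descendant.

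We call $\cN$ {\em tree-child} if a tree edge leaves every non-leaf vertex~\cite{car09}. A reticulation edge $(v,h)$ is a {\em shortcut} if $v$ is an ancestor of the other parent of $h$, and a tree-child network without shortcuts is {\em normal}~\cite{wil10}. A tree-child network has at most $n-1$ reticulations~\cite{car09}. Its {\em level}, the largest number of reticulations in a biconnected component, may be linear in $n$. A {\em triangle} consists of three edges $(v,u)$, $(v,h)$ and $(u,h)$. To {\em flip} it is to exchange the child of $h$ with the child of $u$ other than $h$.

Every edge is given a non-negative length and a coalescence rate, which may vary along the edge. The two edges into a reticulation are given {\em inheritance probabilities} summing to one. In the {\em network multispecies coalescent}, one lineage starts at each leaf and moves towards the root. Any two lineages in the same edge merge at the coalescence rate of that edge, per unit length. At a reticulation, each lineage independently chooses an edge according to the inheritance probabilities. The result is a rooted {\em gene tree} with branch lengths, and different loci give independent gene trees. For distinct $x,y\in X$, let $T_{xy}$ be the distance in the gene tree from $x$ up to the most recent common ancestor of $x$ and $y$, and let
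$$F_{xy}(\tau)=\Pr(T_{xy}\le\tau).$$

The network is {\em equidistant} if, for each vertex $v$, all directed paths from $v$ to a leaf have the same length. We call this length the {\em height} $\hgt(v)$. This is the molecular clock assumption, and it gives $T_{xy}=T_{yx}$. For positive $f$, $\gamma$ and $\kappa$, with $\gamma\le\frac12$, we say that $\cN$ is {\em $(f,\gamma,\kappa)$-bounded} if every tree edge has length at least $f$, every inheritance probability is at least $\gamma$, and every rate is at least $\kappa$. Reticulation edges may have length zero, and lengths have no upper bound.

The starting point for this paper is the following result from~\cite{bor18}. Here the shortest distance between two leaves is twice the least height of a common ancestor.

\begin{theorem}
An equidistant normal network with tree edges of positive length is determined, among such networks, by the shortest distances between its leaves, and it can be computed from them in $O(n^3)$ time.
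\label{exact}
\end{theorem}

As the number of loci grows, twice the smallest observed value of $T_{xy}$ tends to the shortest distance between $x$ and $y$. However, Theorem~\ref{exact} gives no useful bound on the number of loci. A shortest distance may be attained only on a route through many reticulations, which lineages follow with exponentially small probability. Moreover, the algorithm tests distances for exact equality, and it cannot see shortcuts. Our first main result removes all three difficulties. In what follows, $0<\delta<1$, the bounds $f$, $\gamma$ and $\kappa$ are given to the algorithms, and running times count arithmetic operations.

\begin{theorem}
There is an absolute constant $c_0>0$ for which the following holds. Let $\cN$ be an equidistant $(f,\gamma,\kappa)$-bounded tree-child network on $X$. Suppose that the rate is constant along each edge and at most $\bar\kappa$, where $\bar\kappa f\le 1$, and put $\eps=c_0(\gamma\kappa f)^6$. Suppose that each of
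$$m\ge \eps^{-2}\ln(n/\delta)$$
independent and identically distributed loci supplies estimates of the values $T_{xy}$, and that each estimate is within $\eps/\bar\kappa$ of the true value with probability at least $1-\eps$. Then, with probability at least $1-\delta$, the graph $\cN$ can be found from these estimates, up to flipping triangles, in $O(n^3m\log m)$ time.
\label{main1}
\end{theorem}

The condition $\bar\kappa f\le1$ can always be met by decreasing $f$. In particular, every equidistant tree-child network with constant rates on its edges is identifiable from the functions $F_{xy}$, up to flipping triangles. This holds for all positive rates, tree edge lengths and inheritance probabilities. We have not tried to optimise the exponent in $\eps$. Since noisy estimates are allowed, the theorem also applies to sequence data.

\begin{corollary}
In the setting of Theorem~\ref{main1}, let the root have height $H$, and let sequences evolve along each gene tree under the Jukes--Cantor model with substitution rate $\nu$. Then the required estimates can be computed from $Ce^{16\nu H/3}$ sites per locus, where $C$ depends only on $f$, $\gamma$, $\kappa$, $\bar\kappa$ and $\nu$.
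\label{sequences}
\end{corollary}

Our second main result concerns normal networks. It needs no clock, and it places no condition on the rates other than the lower bound.

\begin{theorem}
Let $\cN$ be an $(f,\gamma,\kappa)$-bounded normal network on $X$. Suppose that the values $T_{xy}$ are known, with arbitrary errors smaller than $f/8$, at each of
$$m\ge\frac{6\ln(3n^2/\delta)}{\gamma^2\,(1-e^{-\kappa f/4})}$$
independent loci. Then, with probability at least $1-\delta$, the graph $\cN$ can be found from these values in $O(n^2m+n^3)$ time.
\label{main2}
\end{theorem}

The dependence on $n$ in both theorems is best possible. So is the dependence on $\kappa f\le1$ in Theorem~\ref{main2}. Indeed, a standard argument gives the following bound already for trees.

\begin{theorem}
Let $n\ge3$. Any method that recovers every equidistant $(f,\gamma,\kappa)$-bounded tree on $X$ from exact gene trees, with probability at least $\frac23$, needs more than $(\kappa f)^{-1}\ln\lfloor n/3\rfloor$ loci.
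\label{lower}
\end{theorem}

Two other features of Theorem~\ref{main1} cannot be avoided. First, if $\cN$ is a triangle with two leaves, then flipping it does not change the distribution of the gene tree. This is the familiar ambiguity in the direction of gene flow between sister species. Second, some condition such as tree-child is needed. Take two leaves whose ancestral lines are joined by horizontal edges, in alternating directions, at heights $f,2f,\ldots,kf$, with all inheritance probabilities $\frac12$ and all rates $\kappa$. Above each horizontal edge, two unmerged lineages share an edge with probability at least $\frac12$. They therefore reach height $kf$ unmerged with probability $e^{-\Omega(k)}$. Telling apart two such networks that differ only above this height takes $e^{\Omega(k)}$ loci.

Section~\ref{prelim} describes the reductions common to both algorithms. Theorem~\ref{main1} and Corollary~\ref{sequences} are proved in Section~\ref{proof1}, Theorem~\ref{main2} in Section~\ref{proof2}, and Theorem~\ref{lower} in Section~\ref{proof3}.

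\section{Preliminaries}
\label{prelim}

Two leaves with the same parent form a {\em cherry}. Two leaves $s$ and $t$ form a {\em reticulated cherry}, with {\em reticulation leaf} $t$, if the parent $h$ of $t$ is a reticulation and the parent $u$ of $s$ is a parent of $h$. In this situation we always write $v$ for the other parent of $h$. The reticulated cherry is {\em triangular} if $v$ is the parent of $u$. We use three operations, the first two of which are as in~\cite{bor18}.
\begin{enumerate}[(i)]
\item To {\em reduce} a leaf of a cherry, delete it and suppress its parent.
\item To {\em cut} a reticulated cherry, delete the edge $(u,h)$ and suppress $u$ and $h$.
\item To {\em collapse} a triangular reticulated cherry, delete $u$, $h$, $v$ and either one of $s$ and $t$, and attach the remaining leaf to the edge that entered $v$.
\end{enumerate}
Lengths are added when a vertex is suppressed. Collapsing is used only for equidistant networks, and it preserves heights. Given the leaves involved, and for a cut the reticulation leaf, the first two operations can be undone in just one way. A collapse can be undone in two ways, which differ by a flip. Thus a list of operations that takes $\cN$ to a single leaf determines $\cN$ up to flipping triangles. For a tree-child network, such a list has at most $2n-2$ entries.

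While applying these operations, we label each leaf as {\em free} or {\em tied}. At first, all leaves are free. When $\{s,t\}$ is cut, $t$ becomes tied. We then call $\pi(t)=s$ its {\em partner} and $(u,h)$ its {\em cut edge}, and we write $\gamma_t$ for the inheritance probability of $(u,h)$. We cut or collapse only pairs of free leaves, and if a cherry contains a tied leaf, then that is the leaf we reduce. A network $\cN'$ with at least two leaves that is obtained from $\cN$ under these rules is a {\em reduct} of $\cN$.

For the rest of this section, $\cN'$ is a reduct of an $(f,\gamma,\kappa)$-bounded tree-child network $\cN$. The {\em stem} of a free leaf $x$ is the union of the directed paths of $\cN$ that run from the parent of $x$ in $\cN'$ down to $x$. The {\em stem} of a tied leaf is the stem it had just before the cut, together with the edge $(v,h)$.

\begin{lemma}
\leavevmode
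\begin{enumerate}[{\rm (i)}]
\item If $w$ is a non-leaf vertex of $\cN'$, then all ancestors of $w$ in $\cN$, and the edges into them, belong to $\cN'$.
\item The stem of a free leaf $x$ is a tree path in which some inner vertices may have been expanded into triangles. Every ancestor of $x$ in $\cN$ lies in this stem or is an ancestor of its top vertex. The stems of two leaves of $\cN'$ have at most their top vertex in common.
\item In $\cN'$, there is a tree path from every non-leaf vertex to a free leaf. The parent of a tied leaf is a tree vertex whose other child is a tree vertex or a free leaf.
\end{enumerate}
\label{reduct}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by induction on the number of operations. Each operation removes non-leaf vertices that have no other non-leaf descendants. It extends the stem of the surviving free leaf by one tree edge, preceded in a collapse by the part of the triangle above that leaf. A cut also extends the stem of $t$ by $(v,h)$.

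For (iii), the top edge of the stem of a free leaf is a tree edge of $\cN$, while that of a tied leaf is a reticulation edge of $\cN$. A tree edge of $\cN$ leaves each non-leaf vertex of $\cN'$, and in $\cN'$ it therefore leads to a tree vertex or a free leaf. Both statements follow.
\end{proof}

By (iii), a tree vertex of $\cN'$ with no tree vertex below it is the top of a cherry containing a free leaf, or of a reticulated cherry with both leaves free. We also use repeatedly that the edge into a tree vertex has length at least $f$.

Let $x$ be a free leaf and $z$ another leaf of $\cN'$. If $z$ is free, put $K_{xz}=F_{xz}$. If $z$ is tied, let $K_{xz}$ be the distribution function of $T_{xz}$ conditional on the lineage of $z$ avoiding its cut edge. Let $\rho(x,z)$ be the least length of a directed path in $\cN'$ from a common ancestor of $x$ and $z$ down to $x$. Let $\lambda(x)$ be the least length of a directed path in $\cN'$ from a tree vertex down to $x$, so that $\rho(x,z)\ge\lambda(x)$.

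\begin{lemma}
Let $x$ be a free leaf and $z$ another leaf of $\cN'$.
\begin{enumerate}[{\rm (i)}]
\item $K_{xz}(\tau)=0$ for all $\tau<\rho(x,z)$.
\item Suppose that $\cN'$ has directed paths from a tree vertex $w$ to $x$ and to $z$ that meet only in $w$. If they contain $j$ reticulation edges of $\cN'$ in total, and the path to $x$ has length $\ell$, then
$$K_{xz}(\ell+\tau)\ge\gamma^j(1-e^{-\kappa\tau})\qquad(0\le\tau\le f).$$
\item If $z$ is tied and $x\ne\pi(z)$, then
\begin{equation}
F_{xz}=\gamma_zF_{x\pi(z)}+(1-\gamma_z)K_{xz}.
\label{cut}
\end{equation}
\item Suppose that $z$ is tied, that its uncut reticulation edge $(v,h)$ is not a shortcut of $\cN$, and that $\cN'$ has a tree path of length $\ell$ from $v$ to $x$. Then $x\neq\pi(z)$, and $F_{x\pi(z)}(\tau)=0$ for all $\tau<\ell+f$, while $F_{xz}(\ell+\tau)\ge\gamma(1-e^{-\kappa\tau})$ for $0\le\tau\le f$.
\end{enumerate}
\label{contact}
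\end{lemma}

\begin{proof}
The lineages of two given leaves move and merge as they would if no other lineages were present. Under the conditioning that defines $K_{xz}$, the two lineages climb their separate stems and then move within $\cN'$. This gives (i). With probability at least $\gamma^j$ they follow the two paths in (ii) and enter the edge above $w$, which gives (ii).

For (iii), let $(u,h)$ be the cut edge of $z$. Just before the cut, $x$, $z$ and $\pi(z)$ were distinct free leaves, and $u$ was not an ancestor of $x$. So the lineage of $\pi(z)$ reaches $u$ without meeting that of $x$, and so does the lineage of $z$ if it uses the cut edge. From $u$ onwards they obey the same law. Conditioning on the choice made at $h$ gives (\ref{cut}).

For (iv), apply Lemma~\ref{reduct}(ii) just before the cut. Since $v$ is not an ancestor of $u$, it is not an ancestor of $\pi(z)$ in $\cN$. Hence $x\ne\pi(z)$. The lineage of $x$ always passes through $v$, and the lineage of $\pi(z)$ cannot join it below the top of the edge into $v$. The last claim follows from (ii) with $j=0$, since $1-\gamma_z\ge\gamma$.
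\end{proof}

Equation~(\ref{cut}) plays the part that cutting the distance matrix plays in~\cite{bor18}. Similar linear relations hold for average distances~\cite{wil12,xu23}. What matters for us is that (\ref{cut}) expresses $K_{xz}$ through just two of the original functions $F$, however many operations have been performed.

We may also apply Lemma~\ref{contact} to a cut that has not yet been made. In particular, if $\{s,t\}$ is a reticulated cherry of free leaves with reticulation leaf $t$, and $y$ is a third free leaf, then
\begin{equation}
F_{yt}\ge\gamma_tF_{ys}\ge\gamma F_{ys}.
\label{dominate}
\end{equation}
If instead $\{s,t\}$ is a cherry of free leaves, then $F_{yt}=F_{ys}$.

\section{Proof of Theorem~\ref{main1}}
\label{proof1}

Throughout this section, $\cN$ is as in Theorem~\ref{main1}. Thus $\rho(x,z)$ is the least height of a common ancestor of $x$ and $z$ in the current reduct. Put
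$$\Delta=f/20,\qquad q=1-e^{-\kappa\Delta},\qquad\beta=\gamma q,\qquad\theta=\beta/2.$$
Since $q\ge\kappa\Delta/2$, we have $\eps\le 40^6c_0\beta^6$. All constants implied by $O$-notation are absolute, and $c_0$ is taken small in comparison with them.

Let $\hat F_{xy}$ be the empirical distribution function of the $m$ estimates of $T_{xy}$. As $F_{xy}$ has density at most $\bar\kappa$, the distribution function of a single estimate is within $2\eps$ of $F_{xy}$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{mas90}, an empirical distribution function of $m$ independent samples deviates somewhere by more than $\e\relax$-free bound $\eps$ with probability at most $2e^{-2m\eps^2}$. So, with probability at least $1-n^2e^{-2m\eps^2}\ge1-\delta$,
\begin{equation}
|\hat F_{xy}(\tau)-F_{xy}(\tau)|\le3\eps\qquad\text{for all $x\ne y$ and all $\tau$}.
\label{close}
\end{equation}
We assume (\ref{close}) from now on. The rest of the argument is deterministic.

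We use three statistics. The first is Aitken's extrapolation formula. For a function $G$ and a height $\sigma$, put $G_j=G(\sigma+j\Delta)$, and define the {\em mass of $G$ at $\sigma$} to be
$$G_0+\frac{(G_1-G_0)^2}{2G_1-G_0-G_2}.$$

\begin{lemma}
Suppose that $G(\tau)=M(1-e^{-\mu(\tau-\tau_0)})$ on $[\tau_0,\tau_0+f]$, where $\gamma\le M\le1$ and $\kappa\le\mu\le\bar\kappa$. Let $\hat G$ be uniformly within $\eta\le\beta^2/100$ of $G$, and let $\sigma\in[\tau_0,\tau_0+\Delta]$. Then the mass of $\hat G$ at $\sigma$ is $M+O(\eta\beta^{-2})$.
\label{mass}
\end{lemma}

\begin{proof}
Put $R=e^{-\mu(\sigma-\tau_0)}\ge e^{-1}$ and $p=1-e^{-\mu\Delta}\ge q$. Then $G_0=M(1-R)$, $G_1-G_0=MRp$, and $2G_1-G_0-G_2=MRp^2\ge\beta^2/e$. So the mass of $G$ is $M$, and the fraction in its definition is at most $1$. Passing to $\hat G$ changes the numerator by $O(\eta)$ and the denominator by at most $4\eta$.
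\end{proof}

Let $\cN'$ be a reduct of $\cN$. We assume that, for each tied leaf $z$, we hold an estimate
\begin{equation}
\hat\gamma_z=\gamma_z+O(\eps\beta^{-2}).
\label{accurate}
\end{equation}
A {\em pair} $(x,z)$ will mean a free leaf $x$ together with another leaf $z$ of $\cN'$. It is {\em exceptional} if $z$ is tied and $x=\pi(z)$, and {\em ordinary} otherwise. For an ordinary pair, put $\hat K_{xz}=\hat F_{xz}$ if $z$ is free, and
$$\hat K_{xz}=\frac{\hat F_{xz}-\hat\gamma_z\hat F_{x\pi(z)}}{1-\hat\gamma_z}$$
if $z$ is tied. By (\ref{cut}), (\ref{close}) and (\ref{accurate}), $\hat K_{xz}$ is uniformly within $O(\eps\beta^{-3})<\theta$ of $K_{xz}$. Our second statistic is the {\em onset} $\on(x,z)$, the least $\tau$ with $\hat K_{xz}(\tau)\ge\theta$. Parts (i) and (ii) of Lemma~\ref{contact} immediately give the following.

\begin{lemma}
Every ordinary pair satisfies $\on(x,z)\ge\rho(x,z)$. If there are paths from $w$ to $x$ and $z$ as in Lemma~\ref{contact}(ii), with $j\le1$, then $\on(x,z)\le\hgt(w)+\Delta$.
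\label{onset}
\end{lemma}

Equation~(\ref{cut}) is not available for an exceptional pair. There we look instead for the height at which $1-F_{xz}$ becomes a pure exponential. For two leaves $x$ and $z$ and a height $\sigma\ge0$, put $\hat S_j=1-\hat F_{xz}(\sigma+j\Delta)$. Say that $\sigma$ {\em passes} if
$$\hat S_j-\hat S_{j+1}\ge\beta/4\quad\text{and}\quad\hat S_j\hat S_{j+2}-\hat S_{j+1}^2\le\beta^2/10\qquad\text{for }j=0,2,4,6.$$
Our third statistic is the {\em closing height} $\cl(x,z)$, the least $\sigma$ that passes. A minimum over an empty set is taken to be $\infty$.

\begin{lemma}
Every exceptional pair satisfies
$$\cl(x,z)\ge\min\{\rho(x,z),\lambda(x)+f\}-8\Delta.$$
If the pair is a cherry of $\cN'$ with parent $v$, then $\cl(x,z)\le\hgt(v)$.
\label{closing}
\end{lemma}

\begin{proof}
Let $S=1-F_{xz}$, and let $b=1-\gamma_z\ge\gamma$.

Suppose that the pair is a cherry with parent $v$. The tail of the cut edge of $z$ lies on the stem of $x$, so both lineages pass through $v$, whichever edge $z$ chooses. Hence $S$ decays as $e^{-\mu\tau}$ on $[\hgt(v),\hgt(v)+f]$, where $\mu$ is the rate above $v$. Also $S(\hgt(v))\ge b$. For $\sigma=\hgt(v)$, we therefore have $S_j-S_{j+1}\ge\gamma q/e>\beta/3$ and $S_jS_{j+2}=S_{j+1}^2$, where $S_j=S(\sigma+j\Delta)$. By (\ref{close}), $\sigma$ passes.

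Now suppose that $\sigma+8\Delta<\min\{\rho(x,z),\lambda(x)+f\}$. Below $\rho(x,z)$, the lineages can merge only if $z$ uses its cut edge, and in that case both move among the ancestors of $x$ once they have met. Consider the ancestors of $x$ in $\cN$ of height less than $\lambda(x)+f$. By Lemma~\ref{reduct}, they fall into groups of at most three vertices that lie one above another and are separated by tree edges. Each group is a single vertex, a triangle, or a reticulation with one or both of its parents. So at most three of these ancestors have heights in $[\sigma,\sigma+8\Delta]$.

It follows that, for some $j\in\{0,2,4,6\}$, none of them has its height strictly between $\sigma+j\Delta$ and $\sigma+(j+2)\Delta$. On this interval, $S=b+R$, where $R$ is a non-negative combination of a constant and of exponentials $e^{-\mu\tau}$ with $\mu\ge\kappa$. The Cauchy--Schwarz inequality gives $R_jR_{j+2}\ge R_{j+1}^2$. Treating each exponential separately gives $R_j-2R_{j+1}+R_{j+2}\ge q(R_j-R_{j+1})$. Therefore
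$$S_jS_{j+2}-S_{j+1}^2\ge b(R_j-2R_{j+1}+R_{j+2})\ge\beta(S_j-S_{j+1}).$$
If $\sigma$ passed, the right-hand side would be at least $\beta^2/5$ and the left-hand side at most $\beta^2/10+O(\eps)$. This is impossible, so $\sigma$ does not pass.
\end{proof}

The {\em score} of a pair is its onset if it is ordinary, and its closing height if it is exceptional. The next lemma is our version of the closest-pair principle of~\cite{bor18}.

\begin{lemma}
Let $(x,z)$ be a pair of least score in $\cN'$.
\begin{enumerate}[{\rm (i)}]
\item If $z$ is tied, then $\{x,z\}$ is a cherry.
\item If $z$ is free, let $\hat M$ be the mass of $\hat F_{xz}$ at $\on(x,z)$. If $\hat M\ge1-\gamma/2$, then $\{x,z\}$ is a cherry. Otherwise it is a reticulated cherry, and $\hat M$ is within $O(\eps\beta^{-2})$ of the inheritance probability of its edge $(u,h)$.
\end{enumerate}
\label{closest}
\end{lemma}

\begin{proof}
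Let $\tau_0$ be the least height of a tree vertex of $\cN'$. A tree vertex of this height is the top of a cherry or a reticulated cherry. By Lemmas~\ref{onset} and~\ref{closing}, the corresponding pair has score at most $\tau_0+\Delta$, and hence so does $(x,z)$. Since $\lambda(x)\ge\tau_0$, the same lemmas give $\rho(x,z)\le\tau_0+9\Delta<\tau_0+f$. A lowest common ancestor $w$ of $x$ and $z$ is a tree vertex, and it is too low to have another tree vertex below it. So $\{x,z\}$ is a cherry, or a reticulated cherry with both leaves free. This proves (i).

Suppose that $z$ is free. On $[\hgt(w),\hgt(w)+f]$, we have $F_{xz}(\tau)=M(1-e^{-\mu(\tau-\hgt(w))})$, where $\mu$ is the rate above $w$ and $M$ is the probability that both lineages pass through $w$. For a cherry, $M=1$. For a reticulated cherry, $M$ is the inheritance probability of $(u,h)$, which lies in $[\gamma,1-\gamma]$. As $\hgt(w)\le\on(x,z)\le\hgt(w)+\Delta$, part (ii) follows from Lemma~\ref{mass}.
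\end{proof}

It remains to decide whether a reticulated cherry is triangular and, if it is not, which of its leaves is the reticulation leaf. Each test in the next lemma can be carried out without knowing which leaf is which.

\begin{lemma}
Let $\{s,t\}$ be a reticulated cherry of free leaves in $\cN'$, with reticulation leaf $t$. Let $\sigma$ be the least onset of an ordinary pair $(x,z)$ with $x\in\{s,t\}$ and $z\notin\{s,t\}$, and let $\sigma'$ be the least onset of such a pair with $z$ free. Then $\{s,t\}$ is triangular if and only if $\cl(s,t)<\sigma-f/2$. If it is not triangular, then $t$ is identified by the first of the following rules that applies.
\begin{enumerate}[{\rm (a)}]
\item If $\hat F_{yx}(\tau)\ge\theta$ and $\hat F_{yx'}(\tau)\le\gamma\theta/2$ for some $\tau$ and some free leaf $y\notin\{s,t\}$, where $\{x,x'\}=\{s,t\}$, then $t=x$.
\item If $\sigma'\le\sigma+\Delta$, and $\sigma'$ is attained with the free leaf $y\notin\{s,t\}$, then $t$ is the leaf $x\in\{s,t\}$ for which $\hat F_{yx}(\sigma')$ is smaller.
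\item Let $(x,z)$ attain $\sigma$. Then $t=x$ if and only if the mass of $\hat K_{xz}$ at $\sigma$ is less than $1-\gamma/2$.
\end{enumerate}
\label{orient}
\end{lemma}

\begin{proof}
Let $w$ be a lowest tree vertex among the proper ancestors of $u$. Then $w$ is the parent of $u$, or the parent of $u$ is a reticulation and $w$ is one of its parents. Cutting $\{s,t\}$ would make $(s,t)$ an exceptional pair with $\lambda(s)=\hgt(w)$. So Lemma~\ref{closing} gives
\begin{equation}
\cl(s,t)\ge\hgt(w)-8\Delta.
\label{late}
\end{equation}
If $\{s,t\}$ is triangular, then the cut would turn it into a cherry with parent $v$, and so $\cl(s,t)\le\hgt(v)$. In this case $s$ and $t$ are the only leaves below $v$, and so $\sigma\ge\hgt(v)+f$. Thus $\cl(s,t)<\sigma-f/2$.

From now on, suppose that $\{s,t\}$ is not triangular. Then $w\ne v$, since $v$ cannot have two reticulations as children. Let $c$ be the child of $w$ that is neither $u$ nor the parent of $u$. There are two cases.
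\begin{enumerate}[(A)]
\item The vertex $c$ is not a tied leaf. By Lemma~\ref{reduct}(iii), a tree path leads from $c$ to a free leaf $y\notin\{s,t\}$. The resulting paths from $w$ to $s$ and $y$ contain at most one reticulation edge. Hence $\sigma\le\sigma'\le\hgt(w)+\Delta$.
\item The vertex $c$ is a tied leaf. Then $w$ is the parent of $u$. At least one of $(s,c)$ and $(t,c)$ is ordinary, and so $\sigma\le\hgt(w)+\Delta$.
\end{enumerate}
In both cases, (\ref{late}) gives $\cl(s,t)\ge\sigma-9\Delta>\sigma-f/2$. This proves the criterion for being triangular.

By (\ref{dominate}) and (\ref{close}), if $\hat F_{ys}(\tau)\ge\theta$, then $\hat F_{yt}(\tau)\ge\gamma\theta-6\eps>\gamma\theta/2$. So (a) never selects $s$. Suppose that $(v,h)$ is not a shortcut, and let $y$ be a free leaf at the end of a tree path from $v$. By Lemma~\ref{contact}(iv), at $\tau=\hgt(v)+\Delta$ we have $F_{yt}(\tau)\ge2\theta$ and $F_{ys}(\tau)=0$. Thus (a) applies.

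We may therefore assume that $(v,h)$ is a shortcut. Then $v$ is a proper ancestor of $u$. It is not the parent of $u$, and it is not a parent of a reticulation other than $h$. So $v$ is a proper ancestor of a tree vertex above $u$, and
$$\hgt(v)\ge\hgt(w)+f.$$
In particular, $\sigma\ge\hgt(w)$ by Lemma~\ref{onset}.

If (b) applies, then $\sigma'\le\hgt(w)+2\Delta<\hgt(v)$. Below $\hgt(v)$, the lineage of $t$ can meet that of $y$ only by way of $u$, and so $F_{yt}(\sigma')=\gamma_tF_{ys}(\sigma')$. Hence $F_{ys}(\sigma')\ge\theta-3\eps$, and
$$F_{ys}(\sigma')-F_{yt}(\sigma')\ge\gamma(\theta-3\eps)>6\eps.$$
So (b) selects $t$.

If (b) does not apply, then $\sigma'>\hgt(w)+\Delta$, and we are in case (B). No leaf of $\cN'$ outside $\{s,t,c\}$ shares an ancestor with $s$ or $t$ below height $\hgt(w)+f$. So $\sigma$ is attained by a pair $(x,c)$. On $[\hgt(w),\hgt(w)+f]$, the function $K_{xc}$ has the form required in Lemma~\ref{mass}, with $M=1$ if $x=s$ and with $M=\gamma_t\le1-\gamma$ if $x=t$. The mass of $\hat K_{xc}$ at $\sigma$ differs from $M$ by $O(\eps\beta^{-5})<\gamma/2$. Thus (c) is correct.
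\end{proof}

\subsection{The Algorithm}

The algorithm, which we call {\sc Clock Tree-Child}, stores the functions $\hat F_{xy}$, the set of remaining leaves, and the values $\pi(z)$ and $\hat\gamma_z$ for each tied leaf $z$. It starts with all leaves free.
\begin{enumerate}[1.]
\item While at least two leaves remain, find a pair $(x,z)$ of least score and proceed as follows.
\begin{enumerate}[(a)]
\item If $z$ is tied, record a cherry and reduce $z$.
\item If $z$ is free, compute the mass $\hat M$ of Lemma~\ref{closest}. If $\hat M\ge1-\gamma/2$, record a cherry and reduce $z$.
\item Otherwise, apply the tests of Lemma~\ref{orient} to $\{x,z\}$. If it is triangular, record a collapse and delete $z$. If not, record a cut, tie the reticulation leaf $t$ to the other leaf, and set $\hat\gamma_t=\hat M$.
\end{enumerate}
\item Starting from the last leaf, undo the recorded operations in reverse order. Return the resulting graph.
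\end{enumerate}

By Lemmas~\ref{closest} and~\ref{orient} and induction, each iteration records a valid operation on the current reduct. Every new estimate $\hat\gamma_t$ is computed directly from one of the functions $\hat F_{xz}$. So (\ref{accurate}) holds throughout with the same implied constant, and errors do not accumulate. Hence the output is $\cN$, up to flipping triangles.

For the running time, each onset, closing height and test involves a bounded number of step functions with at most $m$ jumps each. It can therefore be evaluated in $O(m\log m)$ time. An iteration considers $O(n^2)$ pairs, and there are at most $2n-2$ iterations. The total time is $O(n^3m\log m)$, and Theorem~\ref{main1} follows.

\begin{proof}[Proof of Corollary~\ref{sequences}]
Given $T_{xy}=T$, the sites of a locus differ between $x$ and $y$ independently, each with probability $p(T)=\frac34(1-e^{-8\nu T/3})$. Estimate $T$ by applying $p^{-1}$ to the observed proportion of differences, using $\infty$ if this proportion is at least $\frac34$. Put $\eta=\eps/\bar\kappa$ and $T_*=H+\kappa^{-1}\ln(2/\eps)$. Then $\Pr(T_{xy}>T_*)\le\eps/2$. On $[0,T_*+\eta]$, the derivative of $p$ is at least $a=2\nu e^{-8\nu(T_*+\eta)/3}$. So, for $T\le T_*$ and $L$ sites, Hoeffding's inequality bounds the probability of an error greater than $\eta$ by $2e^{-2La^2\eta^2}$. This is at most $\eps/2$ once $L\ge\ln(4/\eps)/(2a^2\eta^2)$, and this bound has the stated form.
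\end{proof}

\section{Proof of Theorem~\ref{main2}}
\label{proof2}

Now let $\cN$ be as in Theorem~\ref{main2}. It has no triangles, so no collapse is needed. Without a clock, we cannot compare the heights of unrelated vertices. We therefore compare only distances measured from the same leaf.

Put $q=1-e^{-\kappa f/4}$ and $\theta=\gamma q/2$. For distinct $x,y\in X$, let $d(x,y)$ be the smallest of the $m$ true values of $T_{xy}$, and let $D(x,y)$ be the $\lceil\theta m\rceil$-th smallest. The corresponding order statistics of the data estimate these with error less than $f/8$. If $A$ and $B$ are two such quantities, write $A\prec B$ when the estimate of $B$ exceeds that of $A$ by more than $f/2$. Then
$$B-A\ge3f/4\quad\Longrightarrow\quad A\prec B\quad\Longrightarrow\quad B-A>f/4.$$

\begin{lemma}
With probability at least $1-\delta$, the following hold for all distinct $x,y\in X$ and all $\tau$.
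\begin{enumerate}[{\rm (i)}]
\item If $F_{xy}(\tau)=0$, then $d(x,y)>\tau$.
\item If $F_{xy}(\tau)\ge\gamma\theta/2$, then $d(x,y)\le\tau$.
\item If $F_{xy}(\tau)\ge2\theta$, then $D(x,y)\le\tau$.
\item $F_{xy}(D(x,y))>\theta/2$.
\end{enumerate}
\label{sample}
\end{lemma}

\begin{proof}
Fix $x$ and $y$. Part (i) holds almost surely. For (ii) and (iii), it is enough to consider the least $\tau$ that satisfies the hypothesis. Part (ii) then fails with probability at most $e^{-\gamma\theta m/2}$. By a Chernoff bound, (iii) fails with probability at most $e^{-\theta m/4}$. Since $\Pr(F_{xy}(T_{xy})\le\theta/2)\le\theta/2$, a second Chernoff bound shows that (iv) fails with probability at most $e^{-\theta m/6}$. As $\gamma\le\frac12$, the total over all pairs is at most $3n^2e^{-\gamma\theta m/3}=3n^2e^{-\gamma^2qm/6}\le\delta$.
\end{proof}

We assume the conclusions of Lemma~\ref{sample}. Parts (ii) and (iv) give
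\begin{equation}
D(x,z)\prec d(x,y)\quad\Longrightarrow\quad F_{xy}(\tau)<\gamma F_{xz}(\tau)\ \text{ at }\tau=D(x,z).
\label{precede}
\end{equation}
Let $\cN'$ be a reduct of $\cN$, and let $x$ and $y$ be free leaves. By Lemma~\ref{contact}(i), we have $d(x,y)\ge\rho(x,y)$. If there are paths as in Lemma~\ref{contact}(ii) with $j\le2$, and the path to $x$ has length $\ell$, then $d(x,y)\le\ell+f/4$.

For a free leaf $x$, call a tied leaf $z$ a {\em candidate for $x$} if $\pi(z)\neq x$ and $D(x,z)\prec d(x,y)$, both for $y=\pi(z)$ and for every free leaf $y\ne x$.

\begin{lemma}
A free leaf $x$ has a candidate if and only if it forms a cherry with a tied leaf. In that case, this tied leaf is the candidate $z$ with the smallest estimate of $D(x,z)$.
\label{tied}
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(x)$, and let $w$ be a tree vertex at distance $\lambda$ above $x$. Then $x$ is a child of $w$, or the child of a reticulation that is a child of $w$. Let $c$ be the other child of $w$.

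If $z$ is a candidate, then (\ref{precede}) gives $F_{x\pi(z)}<F_{xz}$ at $D(x,z)$. By (\ref{cut}), $K_{xz}$ is positive there, and so
\begin{equation}
D(x,z)\ge\rho(x,z)\ge\lambda.
\label{candidate}
\end{equation}

Suppose that $c$ is not a tied leaf. Then a tree path leads from $c$ to a free leaf $y\ne x$, and $d(x,y)\le\lambda+f/4$. By (\ref{candidate}), no candidate can satisfy $D(x,z)\prec d(x,y)$. So $x$ has no candidate. It is also in no cherry with a tied leaf.

Suppose that $c$ is a tied leaf. By Lemma~\ref{reduct}(iii), $\{x,c\}$ is a cherry. As $\cN$ has no shortcuts, Lemma~\ref{contact}(iv) gives $\pi(c)\ne x$, $d(x,\pi(c))\ge\lambda+f$ and $D(x,c)\le\lambda+f/4$. Every other leaf $y$ of $\cN'$ has $\rho(x,y)\ge\lambda+f$. Hence $c$ is a candidate. By (\ref{candidate}), any other candidate $z$ has $D(x,z)\ge\lambda+f$, and so it has a larger estimate.
\end{proof}

\begin{lemma}
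Suppose that no cherry of $\cN'$ contains a tied leaf. Then there are distinct free leaves $x$ and $z$ such that $d(x,z)\prec d(x,y)$ for all free leaves $y\notin\{x,z\}$. Any two such leaves form a cherry or a reticulated cherry. Moreover, for $\{t,s\}=\{x,z\}$, they form a reticulated cherry with reticulation leaf $t$ if and only if $D(y,t)\prec d(y,s)$ for some free leaf $y\notin\{x,z\}$.
\label{free}
\end{lemma}

\begin{proof}
Take a tree vertex with no tree vertex below it. Both leaves below it are free, and one of them, $x$ say, is its child. Let $z$ be the other. Then $d(x,z)\le\lambda(x)+f/4$, while $d(x,y)\ge\lambda(x)+f$ for every other free leaf $y$. This proves existence.

Now let $x$ and $z$ be any leaves with the stated property, and define $\lambda$, $w$ and $c$ as in the previous proof. Since $d(x,z)\ge\lambda$, no free leaf $y\notin\{x,z\}$ has $d(x,y)\le\lambda+f/4$. If $c$ is a reticulation, replace it by its child. By our hypothesis and Lemma~\ref{reduct}(iii), $c$ is now a free leaf or a tree vertex. The paths from $w$ to $x$ and to $c$ together contain at most one reticulation edge. If $c$ is a free leaf, then $d(x,c)\le\lambda+f/4$. Hence $c=z$, and $\{x,z\}$ is a cherry or a reticulated cherry.

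Suppose that $c$ is a tree vertex. As $\cN$ has no shortcuts, $x$ is not a descendant of $c$. Follow a tree path from $c$ to a free leaf $y$. The other child of the parent of $y$ is not a tied leaf, so a tree path leads from it to a free leaf $y'\ne y$. For each of $y$ and $y'$, Lemma~\ref{contact}(ii) applies at $w$ with $j\le2$. So both $d(x,y)$ and $d(x,y')$ are at most $\lambda+f/4$. At least one of $y$ and $y'$ differs from $z$, and this is a contradiction.

Finally, if $\{x,z\}$ is a cherry, then $F_{yx}=F_{yz}$ for all other free leaves $y$. By (\ref{precede}), neither leaf satisfies the last condition of the lemma. Suppose that $\{x,z\}$ is a reticulated cherry with reticulation leaf $t$ and other leaf $s$. By (\ref{dominate}) and (\ref{precede}), we never have $D(y,s)\prec d(y,t)$. On the other hand, let $y$ be a free leaf at the end of a tree path from $v$, and let $\ell$ be the length of this path. Lemma~\ref{contact}(iv) gives $y\notin\{s,t\}$, $D(y,t)\le\ell+f/4$ and $d(y,s)\ge\ell+f$. Hence $D(y,t)\prec d(y,s)$.
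\end{proof}

\subsection{The Algorithm}

The second algorithm, {\sc Clock-Free Normal}, first computes the estimates of all $d(x,y)$ and $D(x,y)$. It does not look at the gene trees again. It starts with all leaves free.
\begin{enumerate}[1.]
\item While at least two leaves remain, proceed as follows.
\begin{enumerate}[(a)]
\item If some free leaf $x$ has a candidate, let $z$ be its candidate with the smallest estimate of $D(x,z)$. Record the cherry $\{x,z\}$ and reduce $z$.
\item Otherwise, find $x$ and $z$ as in Lemma~\ref{free}. If one of them passes the test for being the reticulation leaf, record a cut and tie it to the other. If neither does, record a cherry and reduce $z$.
\end{enumerate}
\item Starting from the last leaf, undo the recorded operations in reverse order. Return the resulting graph.
\end{enumerate}

By Lemmas~\ref{tied} and~\ref{free} and induction, each recorded operation is valid, and so the output is $\cN$. The order statistics take $O(n^2m)$ time. In each iteration, we find for every free leaf $x$ the two smallest estimates of $d(x,y)$ with $y$ free. After this, each condition can be checked in constant time, and so the iteration takes $O(n^2)$ time. There are at most $2n-2$ iterations, which gives the total of $O(n^2m+n^3)$ claimed in Theorem~\ref{main2}.

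\section{Proof of Theorem~\ref{lower}}
\label{proof3}

Let $r=\lfloor n/3\rfloor$, and choose $r$ disjoint triples of taxa. On each triple, place a rooted tree with inner vertices at heights $f$ and $2f$, choosing its cherry uniformly and independently at random. Join these trees and any remaining taxa by a fixed equidistant tree whose inner vertices have height at least $3f$ and whose edges have length at least $f$. Give every edge rate $\kappa$.

Call a triple {\em silent} if none of its lineages merge below height $2f$ at any of the $m$ loci. The triples are silent independently, each with probability $e^{-\kappa fm}$. If $m\le(\kappa f)^{-1}\ln r$, then some triple is silent with probability at least $1-(1-1/r)^r\ge1-1/e$. The gene trees have the same likelihood under all three choices for the cherry of a silent triple. So, given the data, that cherry is uniformly distributed. Any method therefore errs with probability at least $\frac23(1-1/e)>\frac13$ on average, and hence on at least one of these trees. \qed

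\begin{thebibliography}{99}

\bibitem{all25} E. S. Allman, C. An\'e, H. Ba\~nos, J. A. Rhodes, Beyond level-1: identifiability of a class of galled tree-child networks, Bull. Math. Biol. 87 (2025); arXiv:2504.21116.

\bibitem{all19} E. S. Allman, H. Ba\~nos, J. A. Rhodes, NANUQ: a method for inferring species networks from gene trees under the coalescent model, Algorithms Mol. Biol. 14 (2019), 24.

\bibitem{all22} E. S. Allman, H. Ba\~nos, J. A. Rhodes, Identifiability of species network topologies from genomic sequences using the logDet distance, J. Math. Biol. 84 (2022), 35.

\bibitem{ban19} H. Ba\~nos, Identifying species network features from gene tree quartets under the coalescent model, Bull. Math. Biol. 81 (2019), 494--534.

\bibitem{bor18} M. Bordewich, K. T. Huber, V. Moulton, C. Semple, Recovering normal networks from shortest inter-taxa distance information, J. Math. Biol. 77 (2018), 571--594; arXiv:1711.08866.

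\bibitem{bor16a} M. Bordewich, C. Semple, Determining phylogenetic networks from inter-taxa distances, J. Math. Biol. 73 (2016), 283--303.

\bibitem{bor16b} M. Bordewich, N. Tokac, An algorithm for reconstructing ultrametric tree-child networks from inter-taxa distances, Discrete Appl. Math. 213 (2016), 47--59.

\bibitem{bri26} J. Brits, N. Holtgrefe, L. van Iersel, S. Martin, On tree-network distinguishability and full identifiability of phylogenetic networks, arXiv:2607.12919 (2026).

\bibitem{car09} G. Cardona, F. Rossell\'o, G. Valiente, Comparison of tree-child phylogenetic networks, IEEE/ACM Trans. Comput. Biol. Bioinform. 6 (2009), 552--569.

\bibitem{cum26} J. Cummings, M. Curiel, B. Currie, B. Kagy, U. Ranasinghe, J. A. Rhodes, Identifiability of phylogenetic networks and quintet concordance factors, arXiv:2608.03544 (2026).

\bibitem{das15} G. Dasarathy, R. Nowak, S. Roch, Data requirement for phylogenetic inference from multiple loci: a new distance method, IEEE/ACM Trans. Comput. Biol. Bioinform. 12 (2015), 422--432.

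\bibitem{eng25} A. K. Englander, M. Frohn, E. Gross, N. Holtgrefe, L. van Iersel, M. Jones, S. Sullivant, Identifiability of phylogenetic level-2 networks under the Jukes--Cantor model, bioRxiv preprint (2025).

\bibitem{hol25} N. Holtgrefe, E. S. Allman, H. Ba\~nos, L. van Iersel, V. Moulton, J. A. Rhodes, K. Wicke, Distinguishing phylogenetic level-2 networks with quartets and inter-taxon quartet distances, Bull. Math. Biol. 87 (2025), 168.

\bibitem{liu10} L. Liu, L. Yu, D. K. Pearl, Maximum tree: a consistent estimator of the species tree, J. Math. Biol. 60 (2010), 95--106.

\bibitem{mas90} P. Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, Ann. Probab. 18 (1990), 1269--1283.

\bibitem{mos10} E. Mossel, S. Roch, Incomplete lineage sorting: consistent phylogeny estimation from multiple loci, IEEE/ACM Trans. Comput. Biol. Bioinform. 7 (2010), 166--171.

\bibitem{mos17} E. Mossel, S. Roch, Distance-based species tree estimation under the coalescent: information-theoretic trade-off between number of loci and sequence length, Ann. Appl. Probab. 27 (2017), 2926--2955.

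\bibitem{she18} S. Shekhar, S. Roch, S. Mirarab, Species tree estimation using ASTRAL: how many genes are enough?, IEEE/ACM Trans. Comput. Biol. Bioinform. 15 (2018), 1738--1747.

\bibitem{sol26} C. Sol\'is-Lemus, Evolving view on phylogenetic networks, arXiv:2611.04149 (2026).

\bibitem{sol16} C. Sol\'is-Lemus, C. An\'e, Inferring phylogenetic networks with maximum pseudolikelihood under incomplete lineage sorting, PLoS Genet. 12 (2016), e1005896.

\bibitem{wil10} S. J. Willson, Properties of normal phylogenetic networks, Bull. Math. Biol. 72 (2010), 340--358.

\bibitem{wil12} S. J. Willson, Tree-average distances on certain phylogenetic networks have their weights uniquely determined, Algorithms Mol. Biol. 7 (2012), 13.

\bibitem{xu23} J. Xu, C. An\'e, Identifiability of local and global features of phylogenetic networks from average distances, J. Math. Biol. 86 (2023), 12.

\bibitem{yu12} Y. Yu, J. H. Degnan, L. Nakhleh, The probability of a gene tree topology within a phylogenetic network with applications to hybridization detection, PLoS Genet. 8 (2012), e1002660.

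\bibitem{yu15} Y. Yu, L. Nakhleh, A distance-based method for inferring phylogenetic networks in the presence of incomplete lineage sorting, in: Bioinformatics Research and Applications, Lecture Notes in Comput. Sci. 9096, Springer, 2015, 378--389.

\bibitem{zhu17} S. Zhu, J. H. Degnan, Displayed trees do not determine distinguishability under the network multispecies coalescent, Syst. Biol. 66 (2017), 283--298.

\end{thebibliography}

\end{document}
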